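\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Proposition,sibling=theorem]{proposition}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Observation,sibling=theorem]{observation}
\declaretheorem[name=Conjecture,sibling=theorem]{conjecture}

\title{The temporal root problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many snapshots of a temporal digraph are needed before one of its $n$ vertices can reach all the others. In distributed computing this number is called the broadcast time. When every snapshot contains a spanning out-tree, we prove that $\lceil 7(n-1)/4\rceil-1$ snapshots suffice. The best earlier bound was $\lceil(1+\sqrt2)n\rceil$. The known lower bound is $3n/2-O(1)$, and we do not close the gap that remains.

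For undirected snapshots, we settle a question of Schwarz, Zeiner and Schmid. Their bound of $\lceil(n-1)/2\rceil$ for paths does not extend to trees, where $7n/12-O(1)$ snapshots can be necessary. We also show that $0.915n+1$ snapshots always suffice.

For nonsplit snapshots, in which every two vertices have a common in-neighbor, we prove a lower bound of $\lfloor\log_2\log_2 n\rfloor$, even when all snapshots are equal. Together with an upper bound of F\"ugger, Nowak and Winkler, this shows that the broadcast time of this class is $\Theta(\log\log n)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Networks whose links change from one round to the next are a standard model for synchronous distributed systems with unreliable communication~\cite{CS09,KLO10}. One of the first things to ask about such a network is how quickly information spreads in it. The answer bounds the running time of consensus algorithms from below~\cite{FNW20}, and it enters the analysis of averaging algorithms~\cite{CFN15,FN26}.

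A \emph{temporal digraph} $D$ is a sequence of digraphs on a common vertex set. These digraphs are its \emph{snapshots}, and their number $\ell(D)$ is its \emph{lifetime}. A temporal walk goes through the snapshots in order, and in each of them it either waits or follows one arc. A \emph{temporal root} is a vertex from which every vertex can be reached by a temporal walk. Given a class of snapshots, the \emph{temporal root problem} asks for the smallest lifetime that forces a temporal root on $n$ vertices. This number appears in the literature as the \emph{broadcast time}~\cite{EHS23}, the \emph{dissemination time}~\cite{SZS17} and the \emph{dynamic radius}~\cite{FNW20}.

A \emph{root} of a digraph is a vertex with a directed path to every vertex. Repeating a digraph without a root never produces a temporal root. So the weakest useful assumption on the individual snapshots is that each has a root, which may change from one snapshot to the next. We then call $D$ \emph{always-rooted}. This is the problem of \emph{broadcasting in dynamic rooted trees}.

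Results of Charron-Bost and Schiper~\cite{CS09} and of Charron-Bost, F\"ugger and Nowak~\cite{CFN15} give an upper bound of $O(n\log n)$ for this problem. F\"ugger, Nowak and Winkler~\cite{FNW20} lowered it to $O(n\log\log n)$. El-Hayek, Henzinger and Schmid~\cite{EHS23} proved the first linear bound, $\lceil(1+\sqrt2)n\rceil$, which to our knowledge has not been improved since. In the other direction, Schwarz, Zeiner and Schmid~\cite[Theorem~4.8]{SZS17} showed that a lifetime of $\lceil(3n-1)/2\rceil-2$ is necessary. Our main result shrinks the gap between these bounds from about $0.91n$ to $n/4$ (Section~\ref{sec:rooted}).

\begin{restatable}{theorem}{thmRooted}\label{thm:rooted}
Let $D$ be an always-rooted temporal digraph of order $n\ge2$. If $\ell(D)\ge\lceil\frac74(n-1)\rceil-1$, then $D$ has a temporal root.
\end{restatable}

Theorem~\ref{thm:rooted} does not determine the leading constant, which now lies between $3/2$ and $7/4$. Its proof also applies to the \emph{$k$-broadcast} problem, for which the best earlier bound was $\lceil(1+\sqrt2)n\rceil+k-1$~\cite{EHS23}.

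\begin{restatable}{theorem}{thmManyRoots}\label{thm:many}
Let $D$ be a temporal digraph of order $n\ge2$ in which every snapshot has at least $k\ge1$ roots. If $\ell(D)\ge\lceil\frac74(n-1)\rceil+k-2$, then $D$ has at least $k$ temporal roots.
\end{restatable}

We next turn to undirected snapshots. Schwarz, Zeiner and Schmid proved that a lifetime of $\lceil(n-1)/2\rceil$ suffices when every snapshot is a path~\cite[Theorem~5.1]{SZS17}. This is also the largest radius of a static tree. They asked whether the same bound holds when the snapshots are arbitrary trees~\cite[Section~7]{SZS17}. The answer is no, already for $n=12$. We also improve the trivial upper bound of $n-1$ by a constant factor (Section~\ref{sec:undirected}).

\begin{restatable}{theorem}{thmTreesLower}\label{thm:trees-lower}
For every $n\ge12$ there is a temporal graph of order $n$ and lifetime $7\lfloor n/12\rfloor-1$ whose snapshots are trees and which has no temporal root.
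\end{restatable}

\begin{restatable}{theorem}{thmTreesUpper}\label{thm:trees-upper}
Let $G$ be an always-connected temporal graph of order $n$. If $\ell(G)\ge\lceil(\sqrt2-1)n\rceil+\lfloor n/2\rfloor$, then $G$ has a temporal root.
\end{restatable}

Our last class consists of the \emph{nonsplit} digraphs, in which every two vertices have a common in-neighbor; here a vertex counts as its own in-neighbor. Semicomplete digraphs are nonsplit. Garlet Milani, Picasarri-Arrieta, Tang and Wu~\cite{MPTW26} showed that two semicomplete snapshots always yield a temporal root. For general nonsplit snapshots, a lifetime of $O(\log\log n)$ suffices~\cite[Theorem~2]{FNW20}, while the example given in~\cite{FNW20} has radius~$3$. Anbalagan et al.~\cite{AHLNVW15} constructed digraphs of arbitrarily large girth in which every two vertices have a common in-neighbor, so no constant bound is possible. We determine the order of growth (Section~\ref{sec:nonsplit}).

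\begin{restatable}{theorem}{thmNonsplit}\label{thm:nonsplit}
For every $n\ge4$ there is a nonsplit digraph of order $n$ and radius at least $\lfloor\log\log n\rfloor$.
\end{restatable}

One step in the proof of Theorem~\ref{thm:rooted} resembles an argument in~\cite[Section~3.1]{MPTW26}, which is used to explore temporal digraphs with unilateral snapshots. That argument maintains a set $U$ of starting vertices under a Hall-type condition: after $i$ snapshots, every non-empty $A\subseteq U$ reaches at least $|A|+i$ vertices. For paths, this condition already occurs in~\cite[Theorem~4.5]{SZS17}. In a unilateral snapshot the reachability sets that fail to grow form a chain, so deleting one vertex from $U$ repairs all violations at once. In a tree, many disjoint sets can fail to grow, and this repair is no longer available.

We apply a similar condition backwards in time. In that direction, every set that fails to grow contains the root of the snapshot, and all violations are repaired by \emph{adding} one starting point. We call the starting points \emph{seeds}. They correspond to the nodes of the ``rounds graph'' of~\cite{EHS23}, where the proof counts how many of them reach the root of each snapshot.

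Two further steps are new. First, we stop creating seeds at an intermediate time and count how many of them reach each vertex. This alone gives a bound of $2n-3$. Second, we show that the seeds reaching a given set must also reach many other vertices, using the principle from~\cite{CFN15,MPTW26} that one of two suitable reachability sets grows in every snapshot. A second-moment count then gives the constant $7/4$. Open questions are collected in Section~\ref{sec:future}.

\section{Preliminaries}\label{sec:prelim}

We write $[a,b]=\{a,\dots,b\}$, $[b]=[1,b]$ and $x_+=\max(x,0)$. Logarithms are to base~$2$.

Let $H$ be a digraph and $X\subseteq V(H)$. We write $N^+_H(X)$ and $N^-_H(X)$ for the sets of out-neighbors and in-neighbors of $X$ that lie outside $X$. The \emph{radius} of $H$ is $\min_u\max_v\operatorname{dist}(u,v)$, where $\operatorname{dist}(u,v)$ is the length of a shortest directed path from $u$ to $v$. We regard an undirected edge as two opposite arcs. A temporal graph is \emph{always-connected} if all its snapshots are connected. The \emph{order} of a temporal digraph is its number of vertices.

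Let $D=(D_1,\dots,D_\ell)$ be a temporal digraph with vertex set $V$, and let $0\le i\le j\le\ell$. We say that \emph{$u$ reaches $v$ from time $i$ to time $j$} if there are vertices $u=v_i,v_{i+1},\dots,v_j=v$ such that, for every $h\in[i+1,j]$, either $v_{h-1}=v_h$ or $(v_{h-1},v_h)$ is an arc of $D_h$. For $X\subseteq V$, let
\begin{align*}
R_{i,j}(X)&=\{v\in V:\text{some }u\in X\text{ reaches }v\text{ from time }i\text{ to time }j\},\\
B_{i,j}(X)&=\{u\in V:u\text{ reaches some }v\in X\text{ from time }i\text{ to time }j\}.
\end{align*}
We omit the braces when $X$ is a single vertex. Thus $v$ is a temporal root if and only if $R_{0,\ell}(v)=V$.

We have $R_{i,i}(X)=B_{i,i}(X)=X$. Both kinds of sets can only grow when $X$ or the interval $[i,j]$ is enlarged. Concatenating walks gives
\begin{equation}\label{eq:compose}
B_{h,j}(X)=B_{h,i}(B_{i,j}(X))\qquad\text{for }h\le i\le j.
\end{equation}

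Rootedness is used only through the following standard fact; see also~\cite[Lemma~3.2]{EHS23}.

\begin{observation}\label{obs:growth}
Let $r$ be a root of $D_j$, let $0\le i<j\le k\le\ell$, and let $X\subseteq V$ be non-empty.
\begin{enumerate}
\item[(a)] If $r\in R_{i,j-1}(X)\ne V$, then $|R_{i,j}(X)|>|R_{i,j-1}(X)|$.
\item[(b)] If $r\notin B_{j,k}(X)$, then $|B_{j-1,k}(X)|>|B_{j,k}(X)|$.
\end{enumerate}
\end{observation}
\begin{proof}
For (a), let $Z=R_{i,j-1}(X)$. A path of $D_j$ from $r$ to a vertex outside $Z$ has an arc leaving $Z$, and $R_{i,j}(X)=Z\cup N^+_{D_j}(Z)$. For (b), let $Z=B_{j,k}(X)$. A path of $D_j$ from $r$ to a vertex of $Z$ has an arc entering $Z$, and $B_{j-1,k}(X)=Z\cup N^-_{D_j}(Z)$.
\end{proof}

\section{Always-rooted temporal digraphs}\label{sec:rooted}

In this section we prove Theorems~\ref{thm:rooted} and~\ref{thm:many}. Both follow from one statement, in which the roots are taken from a prescribed set.

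\begin{proposition}\label{prop:main}
Let $D$ be a temporal digraph of order $n\ge2$, and let $S\subseteq V(D)$ contain a root of every snapshot. If $\ell(D)\ge\lceil\frac74(n-1)\rceil-1+(n-|S|)$, then $S$ contains a temporal root of $D$.
\end{proposition}

Section~\ref{sec:seeds} introduces seeds and proves two lower bounds on how they spread. Section~\ref{sec:first} uses the first of these to prove Proposition~\ref{prop:main} with $2$ in place of $7/4$. Section~\ref{sec:second} uses both to complete the proof.

We fix some notation for the whole section. Let $D=(D_1,\dots,D_\ell)$ have vertex set $V$ of size $n\ge2$, let $S\subseteq V$, and let $r_j\in S$ be a root of $D_j$ for each $j\in[\ell]$. Put
\[
N=n-1,\qquad d=n-|S|,\qquad t=m-1+d,
\]
where $m\in[N]$ is a parameter to be chosen later. We assume that $\ell\ge t+N$. The first $t$ snapshots are called \emph{early}, and the next $N$ are called \emph{late}.

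\subsection{Seeds}\label{sec:seeds}

The set of \emph{seeds} is
\[
\Sigma=\{(v,0):v\in S\}\cup\{(r_j,j):j\in[t]\}.
\]
One may think of a seed $(v,i)$ as a message created at $v$ at time $i$. Note that
\begin{equation}\label{eq:size}
|\Sigma|=|S|+t=N+m.
\end{equation}
For $X\subseteq V$ and $j\in[0,t]$, the seeds that have reached $X$ by time $j$ form the set
\[
K_j(X)=\{(v,i)\in\Sigma:i\le j\text{ and }v\in B_{i,j}(X)\}.
\]
We abbreviate $K_t$ to $K$. The set $K_j(X)$ is increasing in $X$, and \eqref{eq:compose} gives
\begin{equation}\label{eq:inherit}
K_i(B_{i,j}(X))\subseteq K_j(X)\qquad\text{for }0\le i\le j\le t.
\end{equation}

Our first lemma is the Hall-type condition described in the introduction.

\begin{lemma}\label{lem:hall}
For every $j\in[0,t]$ and every non-empty $X\subseteq V$, we have $|K_j(X)|\ge|X|+j-d$. In particular, $|K(X)|\ge|X|+m-1$.
\end{lemma}
\begin{proof}
We use induction on $j$. For $j=0$ we have $|K_0(X)|=|X\cap S|\ge|X|-d$.

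Let $j\ge1$ and $X'=B_{j-1,j}(X)$. Then $X\subseteq X'$, and $K_{j-1}(X')\subseteq K_j(X)$ by~\eqref{eq:inherit}. If $r_j\notin X$, then $|X'|\ge|X|+1$ by Observation~\ref{obs:growth}(b), and the induction hypothesis for $X'$ gives the bound. If $r_j\in X$, then the seed $(r_j,j)$ belongs to $K_j(X)$ but not to $K_{j-1}(X')$. Hence $|K_j(X)|\ge|K_{j-1}(X')|+1\ge|X|+j-d$.
\end{proof}

Next we show that two sets cannot stay apart for long when followed backwards in time. For single vertices, this is the fact from~\cite{CFN15} that a product of $n-1$ rooted digraphs is nonsplit.

\begin{lemma}\label{lem:apart}
Let $X,Y\subseteq V$ be non-empty and let $0\le i\le j\le\ell$. If $B_{i,j}(X)\cap B_{i,j}(Y)=\emptyset$, then $|X|+|Y|+j-i\le n$.
\end{lemma}
\begin{proof}
For each $h\in[i+1,j]$ the sets $B_{h,j}(X)$ and $B_{h,j}(Y)$ are disjoint, so at least one of them avoids $r_h$. By Observation~\ref{obs:growth}(b), the sum of their sizes increases when $h$ is replaced by $h-1$. Therefore $n\ge|B_{i,j}(X)|+|B_{i,j}(Y)|\ge|X|+|Y|+j-i$.
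\end{proof}

Together, these lemmas show that the seeds reaching a set $Y$ are also spread over the rest of the digraph.

\begin{lemma}\label{lem:shared}
For every non-empty $Y\subseteq V$,
\[
\sum_{w\in V}|K(w)\cap K(Y)|\ \ge\ \sum_{j=1}^{m}\min(n,\ |Y|-1+j).
\]
\end{lemma}
\begin{proof}
For $p\in[m]$, let $W_p=\{w\in V:|K(w)\cap K(Y)|<p\}$. We claim that
\begin{equation}\label{eq:level}
n-|W_p|\ge\min(n,\ |Y|+m-p).
\end{equation}
This is clear if $W_p$ is empty, so assume that it is not. Let $i=p-1+d$, so that $0\le i\le t$ and $t-i=m-p$.

Suppose that some vertex $v$ lies in both $B_{i,t}(W_p)$ and $B_{i,t}(Y)$. Then $v\in B_{i,t}(w)$ for some $w\in W_p$, and \eqref{eq:inherit} gives $K_i(v)\subseteq K(w)\cap K(Y)$. By Lemma~\ref{lem:hall} we have $|K_i(v)|\ge1+i-d=p$, which contradicts $w\in W_p$. So the two sets are disjoint. Lemma~\ref{lem:apart} now yields $|W_p|+|Y|+m-p\le n$, proving~\eqref{eq:level}.

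Finally, $\sum_{w}|K(w)\cap K(Y)|\ge\sum_{p=1}^m(n-|W_p|)$. The lemma follows from~\eqref{eq:level} by substituting $j=m-p+1$.
\end{proof}

\subsection{A weaker bound}\label{sec:first}

No seeds are created during the late snapshots, but a seed spreads whenever it has reached the current root. For $i\in[N]$, define
\[
Y_i=B_{t,\,t+i-1}(r_{t+i}),\qquad Q_i=K(Y_i),\qquad a_i=|Q_i|-m.
\]
Thus $Q_i$ consists of the seeds that reach the root of the $i$-th late snapshot before that snapshot is used. For $1\le h<i\le N$, we write
\[
h\prec i\quad\text{if}\quad r_{t+h}\in B_{t+h,\,t+i-1}(r_{t+i}).
\]
Let $u_i$ be the number of indices $h\in[i-1]$ with $h\not\prec i$.

The next lemma says that each earlier late root either passes all its seeds on to $r_{t+i}$ or enlarges $Y_i$.

\begin{lemma}\label{lem:late}
Let $i\in[N]$.
\begin{enumerate}
\item[(a)] If $h\prec i$, then $Q_h\subseteq Q_i$.
\item[(b)] We have $|Y_i|\ge u_i+1$ and $0\le u_i\le a_i\le N$.
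\end{enumerate}
\end{lemma}
\begin{proof}
If $h\prec i$, then $r_{t+h}$ also lies in the larger set $B_{t+h-1,\,t+i-1}(r_{t+i})$. So $Y_h\subseteq Y_i$ by~\eqref{eq:compose}, which gives (a).

For (b), follow the set $B_{t+h,\,t+i-1}(r_{t+i})$ as $h$ decreases from $i-1$ to $0$. It starts as a single vertex and ends as $Y_i$. By Observation~\ref{obs:growth}(b), it grows in the step from $h$ to $h-1$ whenever $h\not\prec i$. Hence $|Y_i|\ge u_i+1$. Lemma~\ref{lem:hall} then gives $|Q_i|\ge u_i+m$, and \eqref{eq:size} gives $|Q_i|\le N+m$.
\end{proof}

We measure the progress of a seed $\sigma$ by the two numbers
\[
x(\sigma)=|\{w\in V:\sigma\in K(w)\}|\qquad\text{and}\qquad z(\sigma)=|\{i\in[N]:\sigma\in Q_i\}|.
\]

\begin{lemma}\label{lem:budget}
If $S$ contains no temporal root, then $x(\sigma)+z(\sigma)\le N$ for every seed $\sigma$.
\end{lemma}
\begin{proof}
Let $\sigma=(v,j)$. Since $v\in S$, we have $R_{j,t+N}(v)\subseteq R_{0,\ell}(v)\ne V$. By definition, $x(\sigma)=|R_{j,t}(v)|$. If $\sigma\in Q_i$, then $r_{t+i}\in R_{j,t+i-1}(v)$ by~\eqref{eq:compose}, so $|R_{j,t+i}(v)|>|R_{j,t+i-1}(v)|$ by Observation~\ref{obs:growth}(a). It follows that $x(\sigma)+z(\sigma)\le|R_{j,t+N}(v)|\le n-1$.
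\end{proof}

Summing this inequality over all seeds bounds the total of the $a_i$.

\begin{lemma}\label{lem:first}
If $S$ contains no temporal root, then $\sum_{i=1}^N a_i<N(N-m)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:hall}, $\sum_\sigma x(\sigma)=\sum_w|K(w)|\ge nm>Nm$. Moreover,
\begin{equation}\label{eq:sumz}
\sum_\sigma z(\sigma)=\sum_{i=1}^N|Q_i|=Nm+\sum_{i=1}^Na_i.
\end{equation}
Lemma~\ref{lem:budget} and \eqref{eq:size} now give $2Nm+\sum_ia_i<N(N+m)$.
\end{proof}

This is already enough to improve on the constant $1+\sqrt2$.

\begin{corollary}\label{cor:two}
Every always-rooted temporal digraph of order $n\ge2$ and lifetime at least $2n-3$ has a temporal root.
\end{corollary}
\begin{proof}
Take $S=V$ and $m=N$, so that $t+N=2n-3$. Without a temporal root, Lemma~\ref{lem:first} would give $\sum_ia_i<0$, contradicting Lemma~\ref{lem:late}(b).
\end{proof}

\subsection{Weighting the seeds}\label{sec:second}

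The count above treats all seeds alike. When the $a_i$ are small, Lemma~\ref{lem:late} shows that the sets $Q_i$ are mostly nested, so the late snapshots keep spreading the same seeds. By Lemma~\ref{lem:shared}, these seeds have also spread during the early snapshots. To exploit both facts, we repeat the count with each seed $\sigma$ weighted by $z(\sigma)$.

\begin{lemma}\label{lem:second}
If $S$ contains no temporal root, then
\[
\frac{Nm^2}{2}\ \le\ \sum_{i=1}^N\Bigl(a_i(2i-1-N)+u_i(2N-2a_i-m)+\frac{u_i^2}{2}\Bigr).
\]
\end{lemma}
\begin{proof}
Multiply the inequality of Lemma~\ref{lem:budget} by $z(\sigma)$ and sum over all seeds. With~\eqref{eq:sumz}, this gives
\begin{equation}\label{eq:weighted}
\sum_\sigma z(\sigma)x(\sigma)+\sum_\sigma z(\sigma)^2\ \le\ N^2m+N\sum_{i=1}^Na_i.
\end{equation}
We bound the two sums on the left from below.

For the first sum, Lemmas~\ref{lem:shared} and~\ref{lem:late}(b) give
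\[
\sum_\sigma z(\sigma)x(\sigma)=\sum_{i=1}^N\sum_{w\in V}|K(w)\cap Q_i|\ \ge\ \sum_{i=1}^N\sum_{j=1}^m\bigl(u_i+j-(u_i+j-n)_+\bigr).
\]
Fix $i$. As $j\le m\le n-1$, the positive values of $u_i+j-n$ are distinct integers smaller than $u_i$, so their sum is at most $u_i^2/2$. Also $\sum_{j=1}^m(u_i+j)\ge mu_i+m^2/2$. Therefore
\begin{equation}\label{eq:cross}
\sum_\sigma z(\sigma)x(\sigma)\ \ge\ \frac{Nm^2}{2}+\sum_{i=1}^N\Bigl(mu_i-\frac{u_i^2}{2}\Bigr).
\end{equation}

For the second sum, we have
\[
\sum_\sigma z(\sigma)^2=\sum_{i=1}^N|Q_i|+2\sum_{h<i}|Q_h\cap Q_i|.
\]
Let $h<i$. If $h\prec i$, then $|Q_h\cap Q_i|=m+a_h$ by Lemma~\ref{lem:late}(a). If $h\not\prec i$, then \eqref{eq:size} gives
\[
|Q_h\cap Q_i|\ge|Q_h|+|Q_i|-|\Sigma|=m+a_h-(N-a_i).
\]
For each $i$, the second case occurs for exactly $u_i$ values of $h$. Since $\sum_{h=1}^N(2N-2h+1)=N^2$, we obtain
\begin{align}
\sum_\sigma z(\sigma)^2&\ge\sum_{h=1}^N(m+a_h)(2N-2h+1)-2\sum_{i=1}^Nu_i(N-a_i)\notag\\
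&=N^2m+\sum_{i=1}^N\bigl(a_i(2N-2i+1)-2u_i(N-a_i)\bigr).\label{eq:square}
\end{align}

Insert \eqref{eq:cross} and \eqref{eq:square} into \eqref{eq:weighted}. The terms $N^2m$ cancel, and rearranging gives the lemma.
\end{proof}

It remains to show that Lemmas~\ref{lem:first} and~\ref{lem:second} cannot both hold when $m\ge3N/4$. We need one elementary inequality.

\begin{lemma}\label{lem:calculus}
Let $u,a,y$ be real numbers with $0\le u\le a\le N$ and $y\le\frac32N$. Then
\[
a\bigl(y-\tfrac54N\bigr)+u\bigl(\tfrac54N-2a\bigr)+\frac{u^2}{2}\ \le\ \frac{(y_+)^2}{6}.
\]
\end{lemma}
\begin{proof}
The left-hand side is convex in $u$, so it suffices to consider $u=a$ and $u=0$.

For $u=a$ it equals $ay-\frac32a^2$. This is at most $0$ if $y\le0$, and at most $y^2/6$ in any case.

For $u=0$ it equals $a(y-\frac54N)$. This is at most $0$ if $y\le\frac54N$. Otherwise it is at most $\frac14N^2$, whereas $y^2/6>\frac{25}{96}N^2>\frac14N^2$.
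\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Take $m=\lceil3N/4\rceil$. Then $m\in[N]$ and $t+N=\lceil7N/4\rceil-1+d\le\ell(D)$, so the lemmas of this section apply. Suppose that $S$ contains no temporal root.

Since $m\ge\frac34N$ and $u_i\ge0$, Lemma~\ref{lem:second} gives
\[
\frac{9}{32}N^3\ \le\ \sum_{i=1}^N\Bigl(a_i(2i-1-N)+u_i\bigl(\tfrac54N-2a_i\bigr)+\frac{u_i^2}{2}\Bigr).
\]
Lemma~\ref{lem:first} gives $\sum_ia_i<\frac14N^2$, and hence $\frac34N\sum_ia_i<\frac{3}{16}N^3$. Subtract this from the previous inequality and put $y_i=2i-1-\frac12N$. We get
\[
\frac{3}{32}N^3\ <\ \sum_{i=1}^N\Bigl(a_i\bigl(y_i-\tfrac54N\bigr)+u_i\bigl(\tfrac54N-2a_i\bigr)+\frac{u_i^2}{2}\Bigr).
\]
We have $y_i\le\frac32N$, and $0\le u_i\le a_i\le N$ by Lemma~\ref{lem:late}(b). By Lemma~\ref{lem:calculus}, the $i$-th summand is therefore at most $f(i-\frac12)$, where
\[
f(s)=\tfrac16\bigl((2s-\tfrac12N)_+\bigr)^2.
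\]
The function $f$ is convex, so $f(i-\frac12)\le\int_{i-1}^if(s)\,ds$. Consequently
\[
\frac{3}{32}N^3\ <\ \int_0^Nf(s)\,ds=\frac1{36}\Bigl(\frac{3N}{2}\Bigr)^3=\frac{3}{32}N^3,
\]
a contradiction.
\end{proof}

The first two theorems of the introduction now follow.

\thmRooted*
\begin{proof}
Apply Proposition~\ref{prop:main} with $S=V(D)$.
\end{proof}

\thmManyRoots*
\begin{proof}
Suppose that $D$ has at most $k-1$ temporal roots, and let $S$ be the set of all other vertices. Then $S$ contains a root of every snapshot, and $n-|S|\le k-1$. By Proposition~\ref{prop:main}, $S$ contains a temporal root, contrary to its definition.
\end{proof}

\section{Always-connected temporal graphs}\label{sec:undirected}

We now consider undirected snapshots. Section~\ref{sec:trees-lower} answers the question of Schwarz, Zeiner and Schmid. Section~\ref{sec:trees-upper} shows that the broadcast time of this class is still smaller than $n$ by a constant factor.

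\subsection{Temporal trees with large lifetime and no temporal root}\label{sec:trees-lower}

On a path, a message that starts away from the ends spreads in two directions. On a tree with three leaves, three messages can each spread in one direction only. The construction uses this to delay their meeting.

\thmTreesLower*
\begin{proof}
Reversing the order of the snapshots of an undirected temporal graph reverses all temporal walks. So it suffices to construct a sequence of trees with three vertices that do not all reach a common vertex. In the reversed sequence no vertex reaches all three, and hence there is no temporal root.

Let $q=\lfloor n/12\rfloor$, and assume first that $n=12q$. The vertices are $a_i,b_i,c_i$ for $i\in[4q]$. At a given time, the \emph{type} of a vertex records which of $a_1,b_1,c_1$ have reached it. For instance, type $ab$ means that it has been reached by $a_1$ and $b_1$ but not by $c_1$. There are three phases.

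The first phase consists of $4q-1$ copies of the tree formed by the paths $(a_1,\dots,a_{4q})$, $(b_1,\dots,b_{4q})$ and $(c_1,\dots,c_{4q})$ and the edges $a_{4q}b_{4q}$ and $a_{4q}c_{4q}$. Afterwards, every $a_i$ has type $a$, every $b_i$ has type $b$, and every $c_i$ has type $c$.

The second phase consists of $2q$ copies of the path
\[
(b_1,\dots,b_{4q},\ a_1,\dots,a_{4q},\ c_1,\dots,c_{4q}).
\]
Each letter advances by $2q$ positions in each available direction. Afterwards, the path consists of $2q$ vertices of type $b$, then $4q$ of type $ab$, then $4q$ of type $ac$, and finally $2q$ of type $c$.

The third phase consists of $q$ copies of a path that lists the vertices of types $ab$, $b$, $c$ and $ac$, in this order. Number its positions from $1$ to $12q$. At the start of this phase, the letter $a$ occupies $[1,4q]\cup[8q+1,12q]$, the letter $b$ occupies $[1,6q]$, and the letter $c$ occupies $[6q+1,12q]$. At the end, they occupy
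\[
[1,5q]\cup[7q+1,12q],\qquad[1,7q],\qquad[5q+1,12q],
\]
respectively. These three sets have no common element, and the lifetime is $(4q-1)+2q+q=7q-1$.

If $n>12q$, attach the remaining vertices as leaves to $a_1$ in every snapshot. A walk can enter or leave such a leaf only through $a_1$. So the types of the old vertices do not change, and the type of each new leaf is contained in that of $a_1$.
\end{proof}

For $n=12q$ we have $\lceil(n-1)/2\rceil=6q\le7q-1$. Thus the bound for paths fails for every $q\ge1$, even if each snapshot has at most three leaves.

\subsection{A lifetime guaranteeing a temporal root}\label{sec:trees-upper}

In a connected graph every vertex is a root. By Observation~\ref{obs:growth}, each of the sets $R_{i,j}(v)$ and $B_{i,j}(v)$ then grows with every added snapshot until it equals $V$. We show that many reachability sets grow faster than this.

\thmTreesUpper*
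\begin{proof}
Let $G=(G_1,\dots,G_\ell)$ have vertex set $V$. Deleting edges creates no temporal root, so we may assume that every snapshot is a tree. Let $t=\lceil(\sqrt2-1)n\rceil$, and note that $t\le n$. If $|R_{0,t}(v)|\ge n/2$ for some $v$, then $v$ reaches all vertices within $\lfloor n/2\rfloor$ further snapshots. Suppose therefore that $|R_{0,t}(v)|<n/2$ for all $v$.

Fix $i\in[t]$. Let $c$ be a centroid of the tree $G_i$, that is, a vertex such that every component of $G_i-c$ has at most $n/2$ vertices. Consider a vertex $v$ with $c\in R_{0,i-1}(v)$. More than $n/2$ vertices lie outside $R_{0,i-1}(v)$, so at least two components of $G_i-c$ contain such a vertex. Following a path from $c$ into each of these components, we find two distinct vertices of $R_{0,i}(v)\setminus R_{0,i-1}(v)$.

The number of such vertices $v$ is $|B_{0,i-1}(c)|\ge i$. For every other $v$, the set $R_{0,i-1}(v)$ grows by at least one vertex. Summing over $i$, we obtain
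\[
\sum_{v\in V}|R_{0,t}(v)|\ \ge\ \sum_{i=1}^t(n+i)\ >\ nt+\frac{t^2}{2}=\frac{(n+t)^2-n^2}{2}\ \ge\ \frac{n^2}{2}.
\]
This contradicts the assumption that all $n$ sets have fewer than $n/2$ vertices.
\end{proof}

\section{Nonsplit temporal digraphs}\label{sec:nonsplit}

Recall that a digraph $H$ is nonsplit if for all vertices $u,v$ there is a vertex $w$ with $u,v\in\{w\}\cup N^+_H(w)$. To obtain a large radius, we use lattice points of a simplex as vertices and rounded midpoints as common in-neighbors. Rounding and inequalities between vectors are taken coordinatewise.

\thmNonsplit*
\begin{proof}
Let $M=\lfloor\frac12\log n\rfloor\ge1$. Let $P$ be the set of vectors of $M+1$ non-negative integers whose sum is at most $M$. Then
\[
|P|=\binom{2M+1}{M}\le4^M\le n.
\]
Take a set $V$ of $n$ vertices and a surjection $v\mapsto p^v$ from $V$ to $P$. For distinct $u,v\in V$, let $(u,v)$ be an arc of $H$ if $p^u\ge\lfloor p^v/2\rfloor$.

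Given $u,v\in V$, the vector $\lfloor(p^u+p^v)/2\rfloor$ lies in $P$, so it equals $p^w$ for some $w\in V$. It is at least $\lfloor p^u/2\rfloor$ and at least $\lfloor p^v/2\rfloor$. Hence $u,v\in\{w\}\cup N^+_H(w)$, and $H$ is nonsplit.

Now let $u$ be any vertex. Since $p^u$ has $M+1$ coordinates with sum at most $M$, there is a coordinate $a$ with $p^u_a=0$. Choose $v$ with $p^v_a=M$. By induction on $j$, a directed path of length $j$ from $u$ to $v$ implies that $p^u_a\ge\lfloor M/2^j\rfloor$. So $2^j>M$, which means that
\[
j\ge\lfloor\log M\rfloor+1=\lfloor\log\log n\rfloor.
\]
As $u$ was arbitrary, the radius of $H$ is at least $\lfloor\log\log n\rfloor$.
\end{proof}

Fewer than $\lfloor\log\log n\rfloor$ copies of $H$ form a temporal digraph without a temporal root. Conversely, F\"ugger, Nowak and Winkler~\cite[Theorem~2]{FNW20} proved that every temporal digraph with nonsplit snapshots has a temporal root within its first $O(\log\log n)$ snapshots. This gives the following.

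\begin{corollary}
The largest radius of a nonsplit digraph of order $n$ is $\Theta(\log\log n)$. So is the smallest lifetime that forces a temporal root on $n$ vertices when all snapshots are nonsplit.
\end{corollary}

\section{Future work}\label{sec:future}

The main problem left open is the leading constant for always-rooted temporal digraphs. We expect the construction of Schwarz, Zeiner and Schmid to be asymptotically optimal.

\begin{conjecture}
Every always-rooted temporal digraph of order $n$ and lifetime at least $3n/2+o(n)$ has a temporal root.
\end{conjecture}

Our proof uses only the sizes and pairwise intersections of the sets $K(w)$ and $Q_i$. A natural next step is an analogue of Lemma~\ref{lem:shared} for the seeds that reach two late roots at once. It would also be interesting to adapt the argument to snapshots that are forests of $k$ rooted trees, where one looks for $k$ vertices that together reach everything. The best upper bound for that problem is $(1+\pi^2/6)n+1$~\cite{EHS23}.

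In the undirected case, Theorems~\ref{thm:trees-lower} and~\ref{thm:trees-upper} place the leading constant between $7/12$ and $\sqrt2-1/2$. Our construction tracks only three vertices, and we know of no way to gain from more.

\begin{conjecture}
Every always-connected temporal graph of order $n$ and lifetime at least $7n/12+o(n)$ has a temporal root.
\end{conjecture}

Finally, the proof in~\cite{FNW20} gives a lifetime of $2\log\log n+O(1)$ for nonsplit snapshots, which is about twice the bound in Theorem~\ref{thm:nonsplit}.

\begin{conjecture}
Every temporal digraph of order $n$ with nonsplit snapshots and lifetime at least $(1+o(1))\log\log n$ has a temporal root.
\end{conjecture}

\end{document}
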